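\documentclass[11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Problem}[Definition]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\RE}{Re}

\title[Continued fractions admitting Ap\'ery acceleration]{Classification of polynomial continued fractions admitting Ap\'ery acceleration}
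\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a$ and $b$ be complex polynomials, giving the partial denominators and numerators of a continued fraction. We determine all cases in which Ap\'ery's acceleration procedure, in its original form of repeated Bauer--Muir transformations with constant determinant, can be continued indefinitely. For nonconstant $b$ there are exactly four families, and $\deg b\le 6$. They include the continued fractions that Ap\'ery used for $\zeta(2)$ and $\zeta(3)$. The proof reduces the problem, by a scaling limit, to a differential equation for a pair of binary forms. As a consequence we classify David's conjugate polynomials, which define conservative matrix fields: the nondegenerate ones have degree at most three. We also prove that for $s\ge4$ Euler's continued fraction for $\zeta(s)$ has no nontrivial polynomial Bauer--Muir transformation, whatever the determinant.
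\end{abstract}

\maketitle

\section{Introduction and motivation}

A \emph{polynomial continued fraction} is an expression
\begin{equation}\label{eq:cf}
a(0)+\cfrac{b(0)}{a(1)+\cfrac{b(1)}{a(2)+\cdots}}
\end{equation}
in which, apart from finitely many initial terms, $a$ and $b$ are polynomials. Ap\'ery's irrationality proofs for $\zeta(2)$ and $\zeta(3)$ \cite{Ape1979} came from a procedure for accelerating such fractions \cite{Ape1981,BatOli1980}. One applies a Bauer--Muir transformation to obtain a faster fraction with the same numerators, repeats this infinitely often, and follows the diagonal of the resulting array. Cohen has applied the procedure and several variants to many constants and special functions \cite{Coh2024,Coh2026}.

The difficulty is that the transformed fraction usually fails to be polynomial, and then the formulas grow at each step. Cohen points out that this happens for $\zeta(s)$ with $s\ge4$ and for the alternating series for $\zeta(3)$, and regards it as a large part of the reason why the method has not reached $\zeta(5)$ \cite{Coh2022}. This leaves open whether some other starting fraction of high degree would do better.

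The same question occurs in the theory of \emph{conservative matrix fields}, which has recently led to new irrationality theorems \cite{LeiEtAl2026}. David \cite{Dav2023} constructs such fields from pairs of \emph{conjugate polynomials} in two variables, and recovers Ap\'ery's proof from a pair of degree three. Families of degrees one, two and three are listed in \cite[App.~H]{EliEtAl2024}. To our knowledge it was not known whether nondegenerate pairs of higher degree exist. A field of this kind through the standard fraction for $\zeta(5)$ would need degree at least five.

We answer both questions. The first is equivalent to the following problem, and the second is the special case in which everything depends polynomially on $l$.

\begin{Problem}\label{prob:main}
Find all nonconstant $b\in\C[x]$ and all sequences $r_l,R_l\in\C[x]$, $\la_l\in\C^\times$ $(l\ge0)$ such that
\begin{subequations}\label{eq:chain}
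\begin{align}
r_l(x)R_l(x)&=b(x)+\la_l,\\
R_l(x)-r_l(x-1)&=R_{l+1}(x-1)-r_{l+1}(x),
\end{align}
\end{subequations}
and such that the polynomials $a_l(x)=R_l(x-1)-r_l(x)$ are pairwise distinct.
\end{Problem}

The Main Theorem in Section \ref{sec:low} says that, after a translation and a rescaling, $(a_l,b)$ has one of the following forms for all large $l$:
\[
\begin{array}{lll}
\text{I:}& a_l=\alpha(2x-1)+c_l, & b=(1-\alpha^2)x^2+2\beta x+\gamma,\\[2pt]
\text{II:}& a_l=x^2+(x-1)^2+c_l, & b=-x^4+2\alpha x^2+2\beta x+\gamma,\\[2pt]
\text{III:}& a_l=c_l(2x-1), & b=x^4+2\alpha x^2+\gamma,\\[2pt]
\text{IV:}& a_l=x^3+(x-1)^3+c_l(2x-1),\qquad & b=-x^6+2\alpha x^4+\beta x^2+\gamma.
\end{array}
\]
These fractions are classical. Type I comes from contiguous relations for ${}_2F_1$ and ${}_1F_1$, type II from the associated continuous dual Hahn polynomials \cite{IsmLetVal1989}, and types III and IV are those of Ramanujan's Entries 33 and 35 \cite[Ch.~12]{Ber1989}. The use of repeated Bauer--Muir transformations on such fractions is also well established, see \cite{Jac1990,Coh2024}. Our contribution is the proof that the list is complete. We assume neither a bound on $\deg b$ nor any kind of formula for the dependence on $l$.

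The proof has three parts. In Section \ref{sec:hom} we solve a continuous and homogeneous analog of \eqref{eq:chain}. In Section \ref{sec:reduction} we show that a solution of Problem \ref{prob:main} with $\deg b\ge2$ yields a solution of that analog, which bounds the degree. In Section \ref{sec:low} we solve the remaining cases explicitly. Section \ref{sec:conjugate} then gives the classification of conjugate polynomials. Section \ref{sec:euler} proves a precise form of Cohen's observation for all $s$ at once.

\subsection*{Future directions}
Problem \ref{prob:main} concerns transformations with constant determinant. Cohen and Rhin accelerated $\zeta(4)$ by a variant that uses nonconstant determinants together with auxiliary multipliers \cite{CohRhi1981}, \cite[\S5.3]{Coh2024}. Our results do not cover that variant, nor conservative matrix fields of arbitrary shape, and it would be interesting to bound the degree there too. One could also look for a $q$-analog of the classification, or for explicit values of the bound in Corollary \ref{cor:uniform}.

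\section{Bauer--Muir transformations and Ap\'ery chains}

\subsection{Definition of Ap\'ery chain}

We follow the indexing of \cite{Coh2024}. The numerators and denominators of the convergents of \eqref{eq:cf} satisfy
\[u(n+1)=a(n+1)u(n)+b(n)u(n-1).\]
Given a polynomial $r$, put
\begin{equation}\label{eq:Rd}
R(x)=a(x+1)+r(x+1),\qquad d=rR-b.
\end{equation}
We call $d$ the \emph{determinant} and assume $d\neq0$. The sequence $u^*(n)=u(n+1)+r(n+1)u(n)$ satisfies
\[
u^*(n+1)=R(n+1)u^*(n)-d(n+1)u(n),\qquad d(n)u(n)=r(n)u^*(n)-b(n)u^*(n-1).
\]
Hence it obeys the recurrence attached to the \emph{Bauer--Muir transform}
\begin{equation}\label{eq:BM}
a^*(x)=R(x)-r(x-1)\frac{d(x)}{d(x-1)},\qquad b^*(x)=b(x)\frac{d(x+1)}{d(x)}.
\end{equation}
To accelerate convergence one makes $d$ as small as possible. The numerators are preserved, $b^*=b$, exactly when $d$ is constant.

\begin{Definition}
Let $b\in\C[x]$ be nonconstant.
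\begin{enumerate}[{\rm (i)}]
\item A \emph{step} is a triple $(r,R,\la)\in\C[x]\times\C[x]\times\C^\times$ with $rR=b+\la$. Its \emph{source} is $R(x-1)-r(x)$ and its \emph{target} is $R(x)-r(x-1)$.
\item Two steps are \emph{consecutive} if the target of the first is the source of the second.
\item An \emph{Ap\'ery chain} is an infinite sequence of consecutive steps $(r_l,R_l,\la_l)$, $l\ge0$, whose sources $a_l$ are pairwise distinct.
\item Two Ap\'ery chains are \emph{equivalent} if they differ by a translation $x\mapsto x+x_0$ and a rescaling $(b,r_l,R_l,\la_l)\mapsto(\kappa^2b,\kappa r_l,\kappa R_l,\kappa^2\la_l)$, where $x_0\in\C$ and $\kappa\in\C^\times$.
\end{enumerate}
\end{Definition}

Thus Ap\'ery chains are the solutions of Problem \ref{prob:main}. The $a_l$ are required to be distinct because a procedure that returns to an earlier fraction has accelerated nothing.

\begin{Remark}
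Allowing $r$ to be a rational function gives no further steps between polynomial fractions. Indeed, for constant $d$ we have $r(x+1)-r(x-1)=a^*(x)-a(x+1)$, and a pole of $r$ with maximal real part would produce a pole on the left. We also note that \eqref{eq:chain} is a form of the discrete dressing chain of integrable systems, see \cite{EvrKamZha2018}.
\end{Remark}

\subsection{Symmetric form of the equations}

The operator $f(x)\mapsto f(x)+f(x-1)$ is invertible on $\C[x]$. Define a linear operator $T$ by
\[(Tf)(x)+(Tf)(x-1)=f(x)-f(x-1).\]
Writing $\partial=d/dx$, we have
\begin{equation}\label{eq:T}
T=\tanh(\partial/2)=\tfrac12\partial-\tfrac1{24}\partial^3+\cdots.
\end{equation}
In particular $Tf=0$ only for constant $f$, and $Tf=f'/2$ if $\deg f\le2$.

To a step we attach $U=(R-r)/2$ and $V=(R+r)/2$. Its source is $w(x)+w(x-1)$ and its target is $w^*(x)+w^*(x-1)$, where
\begin{equation}\label{eq:w}
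w=U-TV,\qquad w^*=U+TV.
\end{equation}
So \eqref{eq:chain} becomes
\begin{subequations}\label{eq:sym}
\begin{align}
V_l^2-U_l^2&=b+\la_l,\label{eq:sym-a}\\
U_{l+1}-U_l&=T(V_l+V_{l+1}).\label{eq:sym-b}
\end{align}
\end{subequations}
In an Ap\'ery chain, $a_{l+1}\neq a_l$ and $a_{l+2}\neq a_l$ say that $V_l$ and $V_l+V_{l+1}$ are nonconstant.

From now on, $f\equiv g$ means that $f-g$ is constant.

\begin{Lemma}\label{lem:two-steps}
Let $(r,R,\la)$ and $(r^*,R^*,\la^*)$ be consecutive steps such that $h=V+V^*$ is nonconstant. Then
\begin{equation}\label{eq:h}
(V^*-V)\,h\equiv(U^*+U)\,Th.
\end{equation}
Moreover $r^*$ has the same leading term as $r$, and $R^*$ has the same leading term as $R$.
\end{Lemma}

\begin{proof}
Subtracting the two instances of \eqref{eq:sym-a} and using \eqref{eq:sym-b} gives \eqref{eq:h}. Since the steps are consecutive, we may define
\[H(x)=R^*(x)+r(x)=R(x+1)+r^*(x+1).\]
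Then $H(x)-H(x-2)$ is the target of the second step minus the source of the first. This is nonzero because $Th\ne0$, so $H$ is nonconstant. Also
\[r^*(x)H(x)-r(x)H(x-1)=r^*R^*-rR=\la^*-\la.\]
As $b$ is nonconstant, $r\neq0$, so $r(x)H(x-1)$ has positive degree. Hence $r$ and $r^*$ have the same leading term. The claim for $R$ follows from $rR\equiv r^*R^*$.
\end{proof}

\section{Homogeneous solutions}\label{sec:hom}

If we replace $l$ by a continuous variable and keep only the terms of top degree, then \eqref{eq:sym} turns into the system in the next proposition. Subscripts $X$ and $Y$ denote partial derivatives.

\begin{Proposition}\label{prop:hom}
Let $F,G\in\C[X,Y]$ be forms of degree $e\ge1$ such that
\begin{equation}\label{eq:hom}
G^2-F^2=AX^{2e}+BY^{2e},\qquad F_Y=G_X\neq0,
\end{equation}
where $A,B\in\C^\times$. Then $M=F_Y=G_X$ is a constant multiple of $1$, $X$, $Y$ or $XY$.
\end{Proposition}

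\begin{proof}
The form $AX^{2e}+BY^{2e}$ is squarefree, so $F$ and $G$ are coprime. Put
\[E=F^2+AX^{2e}=G^2-BY^{2e}.\]
Then $E_Y=2FM$ and $E_X=2GM$. Thus $E\neq0$, and $M$ is a greatest common divisor of $E_X$ and $E_Y$. Let $L$ be a linear factor of $M$, of multiplicity $j\ge1$. By Euler's identity $L$ divides $E$, and therefore its multiplicity in $E$ is $j+1$.

Suppose $L=X$. Then $X$ divides $F$, say with multiplicity $i\ge1$. We have $i<e$ because $F_Y\neq0$. So $X$ has multiplicity $i$ in $M=F_Y$ and multiplicity $2i$ in $E$. Hence $2i=i+1$, and $j=i=1$. The case $L=Y$ is symmetric.

It remains to exclude $L=X-\tau Y$ with $\tau\neq0$. Set $Y=1$. Since $E(\tau)=0$, neither $F$ nor $G$ vanishes at $\tau$. By Euler's identity,
\[\phi:=\frac FG=\frac{E_Y}{E_X}=2e\,\frac{E}{E'}-X,\]
and consequently
\[\phi(\tau)=-\tau,\qquad \phi'(\tau)=\frac{2e}{j+1}-1>-1.\]
On the other hand, $\phi^2=(E-AX^{2e})/(E+B)$ and $E(\tau)=E'(\tau)=0$. Taking logarithmic derivatives at $\tau$ gives $\phi'(\tau)/\phi(\tau)=e/\tau$. So $\phi'(\tau)=-e\le-1$, a contradiction.
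\end{proof}

\begin{Corollary}\label{cor:hom}
In Proposition \ref{prop:hom} we have $e\le3$. If $e=2$, then one of $F,G$ has no $X^2$ term. If $e=3$, then $G$ has no $X^3$ term.
\end{Corollary}

\begin{proof}
We have $e=\deg M+1\le3$. If $Y$ divides $M=G_X$, then $G$ has no $X^e$ term. The only other case with $e\ge2$ is $M=mX$, $m\ne0$. There $F=f_0X^2+mXY$ and $G=\frac m2X^2+g_0Y^2$. The coefficient of $X^3Y$ in $G^2-F^2$ is $-2f_0m$, so $f_0=0$.
\end{proof}

\section{Reduction to degree at most six}\label{sec:reduction}

Throughout this section we fix an Ap\'ery chain. Let $b_0x^N$ be the leading term of $b$. By Lemma \ref{lem:two-steps}, the leading terms of $r_l$ and $R_l$ do not depend on $l$. Let $p$ and $q$ be their degrees, so that $p+q=N$.

We have no a priori control of the chain as $l\to\infty$. We therefore replace it by a more convenient sequence of pairs of steps. Let $Z$ be the set of all pairs of consecutive steps $(r,R,\la)$, $(r^*,R^*,\la^*)$ for $b$ that have these leading terms and for which $V+V^*$ is nonconstant. The \emph{middle polynomial} of such a pair is
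\[w^*=U+TV=U^*-TV^*.\]
All norms and limits below are taken in spaces of polynomials of bounded degree.

\begin{Lemma}\label{lem:unbounded}
There is a sequence in $Z$ along which $\|w^*\|\to\infty$ and $|\la|\to\infty$.
\end{Lemma}

\begin{proof}
The set $Z$ is constructible, so by Chevalley's theorem its set of middle polynomials is constructible. That set is infinite, because the $a_l$ are distinct. Some coefficient of $w^*$ therefore ranges over an infinite constructible subset of $\C$, which is cofinite and hence unbounded. Choose a sequence with $\|w^*\|\to\infty$. If $\la$ were bounded on a subsequence, then $r$ and $R$ would have bounded roots and fixed leading terms there, and $w^*$ would be bounded.
\end{proof}

Fix such a sequence and put $\ep=\max(|\la|,|\la^*|)^{-1/N}$, so that $\ep\to0$. Define
\[
\tilde r(X)=\ep^p\,r(X/\ep),\quad \tilde R(X)=\ep^q\,R(X/\ep),\quad \tilde b(X)=\ep^N\,b(X/\ep),\quad \tilde\la=\ep^N\la,
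\]
and likewise for the starred objects. We have $\tilde b\to b_0X^N$ and $|\tilde\la|,|\tilde\la^*|\le1$. The rescaled polynomials thus have bounded roots and fixed leading terms. After passing to a subsequence they converge to polynomials $\hat r,\hat R,\hat r^*,\hat R^*$, and $\tilde\la,\tilde\la^*$ converge to numbers $\La,\La^*$. These satisfy
\begin{equation}\label{eq:limits}
\hat r\hat R=b_0X^N+\La,\qquad \hat r^*\hat R^*=b_0X^N+\La^*,\qquad \max(|\La|,|\La^*|)=1.
\end{equation}

\begin{Proposition}\label{prop:unequal}
If $p\neq q$, then $N=1$.
\end{Proposition}

\begin{proof}
Since the steps are consecutive, $R^*(x)-R(x+1)=r^*(x+1)-r(x)$. Suppose $q>p$. After rescaling,
\begin{equation}\label{eq:unequal}
\tilde R^*(X)-\tilde R(X+\ep)=\ep^{q-p}\big(\tilde r^*(X+\ep)-\tilde r(X)\big).
\end{equation}
So $\hat R^*=\hat R$. This polynomial has a root, so \eqref{eq:limits} gives $\La^*=\La\neq0$ and then $\hat r^*=\hat r$. Hence the right side of \eqref{eq:unequal} is $o(\ep)$.

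Let $\xi$ be a root of $\hat R$, and choose roots $\tilde\xi$ of $\tilde R$ converging to $\xi$. By \eqref{eq:unequal}, $\tilde R^*(\tilde\xi-\ep)=o(\ep)$. Therefore
\[\tilde b(\tilde\xi)+\tilde\la=0,\qquad \tilde b(\tilde\xi-\ep)+\tilde\la^*=o(\ep).\]
Subtracting, we find
\[\frac{\tilde\la^*-\tilde\la}{\ep}\longrightarrow Nb_0\xi^{N-1}=-\frac{N\La}{\xi}.\]
The left side does not involve $\xi$, so $\hat R$ has only one distinct root. Since $\hat R$ divides the squarefree polynomial $b_0X^N+\La$, we get $q=1$ and $p=0$.

If $p>q$, the same argument applies with the roles of $r$ and $R$ exchanged and with $\tilde\xi+\ep$ in place of $\tilde\xi-\ep$.
\end{proof}

For the next two lemmas assume $p=q=e$, so that $N=2e$. The coefficients of $x^e$ in $U$ and $V$ are then fixed. They agree with those in $U^*$ and $V^*$, and with those in every $U_l$ and $V_l$. For any polynomial $f$ of degree at most $e$ write $\tilde f(X)=\ep^ef(X/\ep)$, and let $\hat U,\hat V,\hat U^*,\hat V^*$ be the limits of $\tilde U,\tilde V,\tilde U^*,\tilde V^*$. With $h=V+V^*$, equations \eqref{eq:sym-b} and \eqref{eq:h} become
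\begin{equation}\label{eq:scaled}
\tilde U^*-\tilde U=T_\ep\tilde h,\qquad (\tilde V^*-\tilde V)\,\tilde h\equiv(\tilde U^*+\tilde U)\,T_\ep\tilde h,
\end{equation}
where $T_\ep=\frac\ep2\frac{d}{dX}+O(\ep^3)$ by \eqref{eq:T}. In particular $\hat U^*=\hat U$, and \eqref{eq:limits} gives
\begin{equation}\label{eq:limits-UV}
\hat V^2-\hat U^2=b_0X^{2e}+\La,\qquad (\hat V^*-\hat V)(\hat V^*+\hat V)=\La^*-\La.
\end{equation}
We will twice use the following fact. If linear maps $L_\ep$ between finite-dimensional spaces converge to an injective map, then $\|v\|=O(\|L_\ep v\|)$, uniformly in $v$.

\begin{Lemma}\label{lem:nonconstant}
The polynomial $\hat V$ is nonconstant.
\end{Lemma}

\begin{proof}
Suppose $\hat V$ is constant. By \eqref{eq:limits-UV}, $\hat V^*$ is constant as well, and $\hat U^2\equiv-b_0X^{2e}$. A square has no simple roots, so $\hat U=\kappa X^e$ with $\kappa^2=-b_0$. It follows that $\hat V^2=\La$ and $(\hat V^*)^2=\La^*$.

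Assume first that $\La\neq0$. Write $b=Q-P^2$, where $P$ has leading term $\kappa x^e$ and $\deg Q<e$. Put $W=V-V(0)$ and $S=U-P$. Both have degree less than $e$, because the coefficients of $x^e$ in $U$ and $V$ are fixed. Rescaling $V^2-U^2\equiv b$ gives
\begin{equation}\label{eq:near-square}
\big(2\tilde V(0)+\tilde W\big)\tilde W-\big(2\tilde P+\tilde S\big)\tilde S\equiv\ep^{2e}Q(X/\ep)=O(\ep^{e+1}).
\end{equation}
On pairs $(f,g)$ of polynomials of degree less than $e$ with $f(0)=0$, consider the linear maps
\[(f,g)\longmapsto\big(2\tilde V(0)+\tilde W\big)f-\big(2\tilde P+\tilde S\big)g\quad\text{modulo constants.}\]
They converge to $(f,g)\mapsto2\hat Vf-2\kappa X^eg$, which is injective. So \eqref{eq:near-square} implies $\tilde W,\tilde S=O(\ep^{e+1})$. Undoing the scaling, we get $W,S=O(\ep)$. Hence $w^*=P+S+TW$ converges to $P$, contradicting $\|w^*\|\to\infty$.

If $\La=0$, then $\La^*\neq0$, and the same argument applies to $w^*=U^*-TV^*$.
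\end{proof}

\begin{Lemma}\label{lem:ode}
We have $\La\neq0$, and $\hat V'=\nu\,(e\hat U-X\hat U')$ for some $\nu\in\C^\times$.
\end{Lemma}

\begin{proof}
If $\La^*\neq\La$, then both factors in the second equation of \eqref{eq:limits-UV} are constant, contrary to Lemma \ref{lem:nonconstant}. So $\La^*=\La\neq0$ and $\hat V^*=\pm\hat V$. As $b_0X^{2e}+\La$ is squarefree, $\hat U$ and $\hat V$ are nonzero and coprime.

Suppose $\hat V^*=-\hat V$. Since $\tilde h\neq0$, we may assume that $\tilde h/\|\tilde h\|$ converges to some $g\neq0$. Divide the second relation in \eqref{eq:scaled} by $\|\tilde h\|$ and pass to the limit. As $T_\ep\to0$, we obtain $\hat Vg\equiv0$. This is impossible, because $\hat V$ is nonconstant.

Thus $\hat V^*=\hat V$ and $\tilde h\to2\hat V$. The polynomial $k=(\tilde V^*-\tilde V)/\ep$ has degree less than $e$. By \eqref{eq:scaled}, $k\tilde h$ converges to $2\hat U\hat V'$ modulo constants. Multiplication by $2\hat V$ is injective as a map into polynomials modulo constants, so $k$ is bounded. A limit point $\hat k$ satisfies
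\[\hat V\hat k-\hat U\hat V'=C\]
for some constant $C$. Applying $e-\frac X2\frac d{dX}$ to the first equation of \eqref{eq:limits-UV} gives a second relation of this shape:
\[\hat V(e\hat V-X\hat V')-\hat U(e\hat U-X\hat U')=e\La.\]
With $\nu=C/(e\La)$ we conclude that
\[\hat V\,\big[\hat k-\nu(e\hat V-X\hat V')\big]=\hat U\,\big[\hat V'-\nu(e\hat U-X\hat U')\big].\]
Both brackets have degree less than $e$, while $\hat U,\hat V$ are coprime and one of them has degree $e$. So both brackets vanish. Finally $\nu\neq0$, since $\hat V'\neq0$.
\end{proof}

\begin{Theorem}\label{thm:degree}
For every Ap\'ery chain, one of the following holds for all $l$:
\begin{enumerate}[{\rm (i)}]
\item $\deg U_l\le1$ and $\deg V_l\le1$;
\item $\deg U_l=2$ and $\deg V_l\le1$;
\item $\deg U_l\le1$ and $\deg V_l=2$;
\item $\deg U_l=3$ and $\deg V_l\le2$.
\end{enumerate}
In particular $\deg b\in\{1,2,4,6\}$.
\end{Theorem}

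\begin{proof}
If $p\neq q$, then (i) holds by Proposition \ref{prop:unequal}. Let $p=q=e$, and put
\[F(X,Y)=(\nu Y)^e\,\hat U\Big(\frac X{\nu Y}\Big),\qquad G(X,Y)=(\nu Y)^e\,\hat V\Big(\frac X{\nu Y}\Big).\]
By \eqref{eq:limits-UV} and Lemmas \ref{lem:nonconstant} and \ref{lem:ode}, these forms satisfy \eqref{eq:hom} with $A=b_0$ and $B=\nu^{2e}\La$. Their coefficients of $X^e$ are the coefficients of $x^e$ in $U_l$ and $V_l$, which are not both zero. Now apply Corollary \ref{cor:hom}.
\end{proof}

\section{Chains of low degree}\label{sec:low}

The following table defines four families, with parameters $\alpha,\beta,\gamma\in\C$. In type I we require $b$ to be nonconstant.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
 & b(x) & U(x,y) & V(x,y)\\ \hline
\text{I} & (1-\alpha^2)x^2+2\beta x+\gamma & \alpha x+y & x+\alpha y+\beta\\
\text{II} & -x^4+2\alpha x^2+2\beta x+\gamma & x^2+\tfrac12y^2-\alpha & yx+\beta/y\\
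\text{III} & x^4+2\alpha x^2+\gamma & 2yx & x^2+2y^2+\alpha\\
\text{IV} & -x^6+2\alpha x^4+\beta x^2+\gamma & x^3+(2y^2-\alpha)x & 2yx^2+\dfrac{(2y^2-\alpha)^2+\beta}{4y}
\end{array}
\end{equation}

\begin{Proposition}\label{prop:exist}
Fix a row of \eqref{eq:table} and values of its parameters. For all $y_0\in\C$ outside a countable set, $U_l=U(x,y_0+l)$ and $V_l=V(x,y_0+l)$ define an Ap\'ery chain.
\end{Proposition}

\begin{proof}
Expanding gives $V^2-U^2=b(x)+\la(y)$, where $\la(y)=V(0,y)^2-U(0,y)^2-\gamma$ is a nonconstant rational function. Since $\deg_xV\le2$, we have $TV=V_x/2$, and \eqref{eq:sym-b} is immediate in each row. By \eqref{eq:w}, the sources in the four rows are
\begin{equation}\label{eq:sources}
\begin{aligned}
&\text{I: }\ \alpha(2x-1)+2y-1, &&\text{II: }\ x^2+(x-1)^2+y^2-y-2\alpha,\\
&\text{III: }\ (2y-1)(2x-1),\quad &&\text{IV: }\ x^3+(x-1)^3+(2y^2-2y-\alpha)(2x-1).
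\end{aligned}
\end{equation}
So it suffices that $2y_0$ is not an integer and that no $y_0+l$ is a zero of $\la$.
\end{proof}

\begin{Proposition}\label{prop:low}
In cases {\rm(i)}, {\rm(ii)}, {\rm(iii)} of Theorem \ref{thm:degree}, the chain is equivalent to one given for all $l$ by row {\rm I}, {\rm II}, {\rm III} of \eqref{eq:table}, respectively, with $y=y_0+l$.
\end{Proposition}

\begin{proof}
(i) By Lemma \ref{lem:two-steps}, the coefficients of $x$ in $U_l$ and $V_l$ do not depend on $l$. Since $V_l$ is nonconstant, we may rescale so that $V_l=x+v_l$ and $U_l=\alpha x+u_l$. Then \eqref{eq:sym-b} gives $u_l=y_0+l$. If $2\beta$ is the coefficient of $x$ in $b$, then \eqref{eq:sym-a} gives $v_l=\alpha u_l+\beta$.

(ii) Rescale so that $U_l$ is monic, and translate so that $b$ has no cubic term. Then $b$ is as in row II, $U_l=x^2+u_l$, and $V_l=v_lx+v_l'$. We have $v_l\neq0$ and $v_l+v_{l+1}\neq0$. The coefficient of $x^2$ in \eqref{eq:h} gives $v_{l+1}-v_l=1$, so $v_l=y_0+l$. Now \eqref{eq:sym-a} gives $v_l^2-2u_l=2\alpha$ and $v_lv_l'=\beta$.

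(iii) Rescale so that $V_l$ is monic, and translate so that $b$ has no cubic term. Then $V_l=x^2+v_l$. By \eqref{eq:sym-b}, $U_l=2(y_0+l)x+u$ with $u$ independent of $l$. The coefficient of $x$ in $b$ equals $-4(y_0+l)u$ for every $l$, so $u=0$. The coefficient of $x^2$ in \eqref{eq:sym-a} determines $v_l$ as in row III.
\end{proof}

\begin{Proposition}\label{prop:six}
In case {\rm(iv)} of Theorem \ref{thm:degree}, the chain is equivalent to one given for all large $l$ by row {\rm IV} of \eqref{eq:table}, with $y=y_0+l$.
\end{Proposition}

\begin{proof}
After rescaling and translating we may write
\begin{gather*}
b=-x^6+2\alpha x^4+b_3x^3+\beta x^2+b_1x+\gamma,\\
U_l=x^3+u_lx+u_l',\qquad V_l=v_lx^2+v_l'x+v_l''.
\end{gather*}
Let $k\in\{1,2\}$ be the degree of $V_l+V_{l+1}$. The coefficient of $x^{k+2}$ in \eqref{eq:h} gives $v_{l+1}-v_l=k$. If $k=1$, then also $v_l+v_{l+1}=0$, so $v_l=-\frac12$. Since $\RE v_l$ is strictly increasing, this happens at most once. Hence there is $y_0$ such that $v_l=2y$, with $y=y_0+l$, for all large $l$.

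For these $l$, the coefficients of $x^4,x^3,x^2,x$ in \eqref{eq:sym-a} give
\begin{equation}\label{eq:six}
u_l=2y^2-\alpha,\quad u_l'=2yv_l'-\tfrac12b_3,\quad 4yv_l''=u_l^2+\beta-(v_l')^2,\quad v_l'v_l''-u_lu_l'=\tfrac12b_1.
\end{equation}
The constant term of \eqref{eq:sym-b} reads $u_{l+1}'-u_l'=\frac12(v_l'+v_{l+1}')$. By the second equation in \eqref{eq:six}, this means
\[(4y+3)\,v_{l+1}'=(4y+1)\,v_l'.\]
So $v_l'=C\,\Gamma(y+\frac14)/\Gamma(y+\frac34)$ for large $l$, with $C$ constant. If $C\neq0$, then
\[v_l'\sim Cl^{-1/2},\qquad u_l\sim2l^2,\qquad u_l'\sim2Cl^{1/2},\qquad v_l''\sim l^3.\]
This gives $v_l'v_l''-u_lu_l'\sim-3Cl^{5/2}$, which contradicts the last equation in \eqref{eq:six}. Thus $v_l'=0$ for large $l$, and that equation becomes $b_3u_l=b_1$. As $u_l$ is unbounded, $b_3=b_1=0$. Now \eqref{eq:six} gives row IV.
\end{proof}

We can now state the solution of Problem \ref{prob:main}.

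\begin{MainTheorem}
Let $b\in\C[x]$ be nonconstant, and let $(r_l,R_l,\la_l)_{l\ge0}$ be an Ap\'ery chain for $b$. After replacing the chain by an equivalent one, there are a row of \eqref{eq:table}, values of its parameters, and $y_0\in\C$ such that
\begin{enumerate}[{\rm (i)}]
\item $b$ is the polynomial in that row;
\item for all large $l$ we have $r_l=(V-U)(x,y_0+l)$ and $R_l=(V+U)(x,y_0+l)$, and $a_l$ is given by \eqref{eq:sources} with $y=y_0+l$.
\end{enumerate}
In types {\rm I}--{\rm III}, statement {\rm(ii)} holds for all $l\ge0$.

Conversely, for each row, all values of its parameters, and all $y_0$ outside a countable set, the formulas in {\rm(ii)} define an Ap\'ery chain.
\end{MainTheorem}

\begin{proof}
The first part follows from Theorem \ref{thm:degree} and Propositions \ref{prop:low} and \ref{prop:six}. The converse is Proposition \ref{prop:exist}.
\end{proof}

\begin{Corollary}\label{cor:uniform}
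For every positive integer $N\notin\{1,2,4,6\}$ there is a number $L(N)$ with the following property. For every $b$ of degree $N$, a sequence of consecutive steps with pairwise distinct sources has length at most $L(N)$.
\end{Corollary}

\begin{proof}
Otherwise there are such sequences of every length $n$, for polynomials $b^{(n)}$ of degree $N$. All the polynomials involved have degree at most $N$. Their ultraproduct is therefore an infinite Ap\'ery chain, for a polynomial of degree $N$, over a nonprincipal ultrapower of $\C$ with countable index set. That field is algebraically closed of characteristic zero and has the cardinality of the continuum, so it is isomorphic to $\C$. This contradicts Theorem \ref{thm:degree}.
\end{proof}

\subsection{Examples}

\begin{Example}
Take $\alpha=\beta=\gamma=0$ and $y=l+1$. The initial pairs $(a_0,b)$ in types I--IV are
\[(1,\,x^2),\qquad \big(x^2+(x-1)^2,\,-x^4\big),\qquad (2x-1,\,x^4),\qquad \big(x^3+(x-1)^3,\,-x^6\big).\]
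These are Euler's continued fractions for $\log2$, $\zeta(2)$, $\sum(-1)^{n-1}n^{-2}$ and $\zeta(3)$. In the last case we recover Ap\'ery's array
\[r_l=-x^3+2(l+1)x^2-2(l+1)^2x+(l+1)^3,\qquad \la_l=(l+1)^6.\]
\end{Example}

\begin{Example}
In type IV take $\alpha=\frac1{18}$, $\beta=\gamma=0$ and $y=l+\frac32$, and rescale by $\kappa=9$. Then
\[b=-9x^4(9x^2-1),\qquad a_l=(2x-1)\big(9x^2-9x+18(l+1)^2+4\big).\]
This is Cohen's array for $L(\chi_{-3},2)$ \cite[\S5.1]{Coh2024}. Here $r_l(0)=\frac29(3l+4)^2(3l+5)^2/(2l+3)$ is not a polynomial in $l$.
\end{Example}

\section{Classification of conjugate polynomials}\label{sec:conjugate}

Following David \cite{Dav2023}, two polynomials $f,\bar f\in\C[x,y]$ are called \emph{conjugate} if
\begin{subequations}\label{eq:conj}
\begin{gather}
f(x+1,y)-\bar f(x,y)=f(x,y+1)-\bar f(x+1,y+1),\label{eq:conj-a}\\
f\bar f=b(x)+\la(y)\quad\text{for some $b\in\C[x]$ and $\la\in\C[y]$.}\label{eq:conj-b}
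\end{gather}
\end{subequations}
Put $U=(f-\bar f)/2$ and $V=(f+\bar f)/2$. We call the pair \emph{degenerate} in each of the following three cases:
\[U\in\C[x]\text{ and }V\in\C[y];\qquad \bar f=0\text{ and }f\in\C[x+y];\qquad f=0\text{ and }\bar f\in\C[x-y].\]
Such pairs satisfy \eqref{eq:conj} for trivial reasons, and they exist in every degree.

\begin{Theorem}\label{thm:conj}
Up to a common scalar factor and translations of $x$ and $y$, every nondegenerate conjugate pair has $(U,V)$ equal to one of
\begin{align*}
&(\alpha x+y,\ x+\alpha y+\beta), &&\big(x^2+\tfrac12y^2-\alpha,\ xy\big),\\
&(2xy,\ x^2+2y^2+\alpha), &&\big(x(x^2+2y^2-\alpha),\ y(2x^2+y^2-\alpha)\big),
\end{align*}
with $\alpha,\beta\in\C$. All of these give conjugate pairs. In particular, no nondegenerate conjugate pair has degree greater than three.
\end{Theorem}

\begin{proof}
Let $(f,\bar f)$ be conjugate and nondegenerate. If $f\bar f=0$, then \eqref{eq:conj-a} puts us in the second or third degenerate case. So $f\bar f\neq0$. With $T$ acting on the variable $x$, equation \eqref{eq:conj-a} is equivalent to
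\[U(x,y+1)-U(x,y)=T\big(V(x,y)+V(x,y+1)\big).\]
If $V\in\C[y]$, this gives $U\in\C[x]$. So $V$ depends on $x$. It follows that $b$ is nonconstant, since otherwise $f$ and $\bar f$ would divide a nonzero element of $\C[y]$. By moving a constant between $b$ and $\la$ we may assume $\la\neq0$.

The polynomial $w=U-TV$ satisfies $w(x,y+1)-w(x,y)=2TV\neq0$. Hence one of its coefficients is a nonconstant polynomial in $y$, and so the polynomials $w(x,l)$ are pairwise distinct for large integers $l$. Thus $\big(\bar f(x,l),f(x,l),\la(l)\big)$ is an Ap\'ery chain from some index on.

By the Main Theorem, after a rescaling and translations, $U$ and $V$ agree with a row of \eqref{eq:table} for infinitely many values of $y$, and hence identically. Rows I and III are always polynomial in $y$. Row II is polynomial exactly when $\beta=0$, and row IV exactly when $\beta=-\alpha^2$. This gives the four pairs in the statement. They satisfy \eqref{eq:conj} by the computation in Proposition \ref{prop:exist}.
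\end{proof}

\section{Euler's continued fractions for zeta values}\label{sec:euler}

For $z=\pm1$, Euler's continued fraction for $\sum_{n\ge1}z^{n-1}n^{-s}$ is given by
\begin{equation}\label{eq:euler}
a(x)=x^s+z(x-1)^s,\qquad b(x)=-zx^{2s}.
\end{equation}
In this section we assume that $z=1$ and $s\ge4$, or that $z=-1$ and $s\ge3$. We show that the procedure then fails at its first step, even if the determinant is allowed to be nonconstant.

There are two \emph{trivial} choices of $r$ in \eqref{eq:Rd}. The choice $r=0$ merely shifts $x$ by one. For $z=1$, the choice $r=c-x^s$ with $c\in\C^\times$ returns $(a,b)$ unchanged.

For the rest of the section, suppose that $r\in\C[x]$ is nontrivial, that $d\neq0$, and that the functions $a^*,b^*$ in \eqref{eq:BM} are polynomials. Put $t=r+x^s$. Then $R(x)=zx^s+t(x+1)$ and
\begin{equation}\label{eq:dt}
d=t(x)R(x)-x^st(x+1)=x^s\big(zt(x)-t(x+1)\big)+t(x)t(x+1).
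\end{equation}
In particular $t\neq0$.

\subsection{Zeros of the determinant}

We sort the zeros of $d$ into orbits under integer shifts and compare multiplicities along each orbit. This technique is standard for polynomial identities involving shifts, see for instance \cite{Gos1978,HarRos2020}.

\begin{Lemma}\label{lem:divides}
All zeros of $d$ are nonpositive integers, $d$ vanishes at $0$ unless it is constant, and $d$ divides $t$.
\end{Lemma}

\begin{proof}
Since $b^*$ is a polynomial, $\ord_{\xi+1}d\ge\ord_\xi d$ for all $\xi\neq0$. As $d$ has finitely many zeros, they all lie in $\{0,-1,-2,\ldots\}$. The multiplicities $k_i=\ord_{-i}d$ satisfy $2s\ge k_0\ge k_1\ge\cdots$. Since $a^*$ is a polynomial and $d(1)\neq0$, we also have $\ord_0r\ge k_0$.

Put $m_i=\min(k_i,s)$. We claim that $\ord_{-i}t\ge m_i$ for all $i\ge0$. For $i=0$ this follows from $t=r+x^s$. Let $i\ge1$ and $m_i\ge1$. By induction, $t(x+1)$ vanishes at $-i$ to order at least $m_{i-1}\ge m_i$. So $R(-i)=z(-i)^s\neq0$, and the claim follows from $tR=d+x^st(x+1)$.

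It remains to show that $k_0\le s$. Suppose $k_0>s$. Since $r\neq0$, we get $\deg t=\deg r>s$, and so $\deg d=2\deg t$ by \eqref{eq:dt}. Then
\[2\deg t=\sum_ik_i\le2\sum_im_i\le2\deg t.\]
Equality forces every nonzero $k_i$ to equal $2s$, and $t=c\,\big(x(x+1)\cdots(x+j)\big)^s$ for some $c\neq0$ and $j\ge1$. But then $r=t-x^s$ has a nonzero coefficient of $x^{s+1}$. This contradicts $\ord_0r\ge k_0=2s$.
\end{proof}

\begin{Lemma}\label{lem:constant}
Let $m=s-1$ if $z=1$, and $m=s$ if $z=-1$. Then $d$ is constant, $t$ has real coefficients, and
\begin{equation}\label{eq:reflect}
t(x)=(-1)^mt(1-x).
\end{equation}
Moreover $r=-z(x^s-mx^{s-1}+\cdots)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:divides}, $\deg d\le\deg t$. For $z=1$ the polynomial $t$ is nonconstant, because $r$ is nontrivial. So in both cases the summand $x^s(zt(x)-t(x+1))$ in \eqref{eq:dt} has degree greater than $\deg t$, and its leading term must cancel against that of $t(x)t(x+1)$. This shows that $t$ has leading term $mx^m$ if $z=1$, and $2x^m$ if $z=-1$.

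Let $\mathcal S$ be the set of polynomials with this leading term for which the expression \eqref{eq:dt} has degree at most $m$. Let $t_1,t_2\in\mathcal S$ be distinct, and let $v=t_1-t_2$, of degree $k<m$. In the evident notation,
\[d_1-d_2=x^s\big(zv(x)-v(x+1)\big)+v(x)t_1(x+1)+v(x+1)t_2(x).\]
The coefficient of $x^{m+k}$ on the right is the leading coefficient of $v$ multiplied by $2m-k$ if $z=1$, and by $2$ if $z=-1$. It is nonzero. Hence $k=0$, and at most one element of $\mathcal S$ has a determinant of degree less than $m$.

The substitution $t(x)\mapsto(-1)^mt(1-x)$ replaces $d(x)$ by $d(-x)$, because $(-1)^m=-z(-1)^s$. So it preserves $\mathcal S$, and \eqref{eq:reflect} holds up to an additive constant. Since $m\ge2$, the roots of $t$ therefore have sum $m/2$. This gives the first two terms of $r=t-x^s$. It also shows that $t$ is not a scalar multiple of $d$, whose roots are nonpositive. As $d$ divides $t$, we get $\deg d<m$. By uniqueness, $t$ is fixed by the substitution above and by complex conjugation.

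Finally let $k_0=\ord_0d$. By \eqref{eq:reflect}, both $t(x)$ and $t(x+1)$ vanish at $0$ to order at least $k_0$. So \eqref{eq:dt} gives $k_0\ge\min(s+k_0,2k_0)$, that is, $k_0=0$. By Lemma \ref{lem:divides}, $d$ is constant.
\end{proof}

\subsection{Nonexistence of a first step}

\begin{Theorem}\label{thm:euler}
Let $(a,b)$ be given by \eqref{eq:euler}, where $z=1$ and $s\ge4$, or $z=-1$ and $s\ge3$. If $r\in\C[x]$ has nonzero determinant and its Bauer--Muir transform $(a^*,b^*)$ is a pair of polynomials, then $r$ is trivial.
\end{Theorem}

\begin{proof}
Suppose $r$ is nontrivial, and keep the notation of Lemma \ref{lem:constant}. By \eqref{eq:reflect} we have $R(x)=(-1)^mr(-x)$, so
\[(-1)^mr(x)r(-x)=d-zx^{2s}.\]
Let $\xi$ run over the $s$ roots of $r$. The numbers $\xi^2$ are the roots of $X^s-zd$. Hence all $\xi$ have the same modulus $\rho$, and $\sum\xi^2=0$. By Lemma \ref{lem:constant}, $\sum\xi=m$. The Cauchy--Schwarz inequality gives $m^2\le s\sum(\RE\xi)^2=s^2\rho^2/2$, and so
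\begin{equation}\label{eq:rho}
\rho\ge\sqrt2\,m/s\ge\tfrac34\sqrt2>1.
\end{equation}
We also have $|r(\frac12)|\ge(\rho-\frac12)^s$.

If $m$ is odd, then $t(\frac12)=0$ by \eqref{eq:reflect}. So $|r(\frac12)|=2^{-s}$, which contradicts \eqref{eq:rho}.

If $m$ is even, then $t'(\frac12)=0$, so $|r'(\frac12)|=s\,2^{1-s}$. Sum the identity
\[\frac1{\xi-\frac12}=\frac1\xi+\frac1{2\xi^2}+\frac1{4\xi^2(\xi-\frac12)}\]
over the roots. Since $\sum\xi^{-1}=m/\rho^2$ and $\sum\xi^{-2}=0$, we obtain
\[\left|\frac{r'(\frac12)}{r(\frac12)}\right|\ge\frac1{\rho^2}\Big(m-\frac s{4\rho-2}\Big).\]
Therefore
\begin{equation}\label{eq:final}
\frac{(2\rho-1)^s}{\rho^2}\cdot\Big(\frac ms-\frac1{4\rho-2}\Big)\le2.
\end{equation}
For $\rho>1$ both factors increase with $\rho$. If $z=-1$, then $m=s\ge4$ and $\rho>\frac75$ by \eqref{eq:rho}. If $z=1$ and $s\ge7$, then $m/s\ge\frac67$ and $\rho>\frac65$. In both cases the first factor in \eqref{eq:final} exceeds $4$ and the second is at least $\frac12$, a contradiction.

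The remaining case is $z=1$, $s=5$. Here $R(x)=r(-x)$, so $V=(R+r)/2$ has the form $4x^4+Ax^2+B$. By \eqref{eq:w} with $w=x^5$,
\[U=x^5+TV=x^5+8x^3+(A-4)x.\]
In $V^2-U^2\equiv-x^{10}$, the coefficients of $x^6$ and $x^4$ force $A=\frac{28}3$ and $B=-\frac29$. The coefficient of $x^2$ is then $2AB-(A-4)^2<0$, whereas it must vanish.
\end{proof}

\begin{Remark}
The first example of Section \ref{sec:low} shows that the bounds on $s$ are sharp. By translating $x$, Theorem \ref{thm:euler} extends to the series $\sum z^{n-1}(n+x_0)^{-s}$. It thus covers Hurwitz zeta values for $s\ge4$ and the values of Dirichlet's beta function for $s\ge3$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Ape1979}
R.~Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque, 61 (1979), pp.~11--13.

\bibitem{Ape1981}
R.~Ap\'ery, \emph{Interpolation de fractions continues et irrationalit\'e de certaines constantes}, Bull. Sect. Sci. C.T.H.S., III (1981), pp.~37--53.

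\bibitem{BatOli1980}
C.~Batut and M.~Olivier, \emph{Sur l'acc\'el\'eration de la convergence de certaines fractions continues}, S\'em. Th\'eor. Nombres Bordeaux, 9 (1979--1980).

\bibitem{Ber1989}
B.~C. Berndt, \emph{Ramanujan's Notebooks, Part II}, Springer, New York, 1989.

\bibitem{Coh2022}
H.~Cohen, \emph{Elementary continued fractions for linear combinations of zeta and $L$ values}, arXiv:2212.01095.

\bibitem{Coh2024}
H.~Cohen, \emph{Ap\'ery acceleration of continued fractions}, arXiv:2401.17720.

\bibitem{Coh2026}
H.~Cohen, \emph{Continued fractions of polynomial type: theory and encyclopedic dictionary}, arXiv:2607.06581.

\bibitem{CohRhi1981}
H.~Cohen and G.~Rhin, \emph{Acc\'el\'eration de la convergence de certaines r\'ecurrences lin\'eaires}, S\'em. Th\'eor. Nombres Bordeaux (1980--1981), Expos\'e 16.

\bibitem{Dav2023}
O.~David, \emph{The conservative matrix field}, arXiv:2303.09318.

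\bibitem{EliEtAl2024}
R.~Elimelech, O.~David, C.~De~la Cruz~Mengual, R.~Kalisch, W.~Berndt, M.~Shalyt, M.~Silberstein, Y.~Hadad, and I.~Kaminer, \emph{Algorithm-assisted discovery of an intrinsic order among mathematical constants}, Proc. Natl. Acad. Sci. USA, 121 (2024); arXiv:2308.11829.

\bibitem{EvrKamZha2018}
C.~A. Evripidou, P.~H. van~der Kamp, and C.~Zhang, \emph{Dressing the dressing chain}, SIGMA, 14 (2018); arXiv:1804.02564.

\bibitem{Gos1978}
R.~W. Gosper, Jr., \emph{Decision procedure for indefinite hypergeometric summation}, Proc. Natl. Acad. Sci. USA, 75 (1978), pp.~40--42.

\bibitem{HarRos2020}
J.~T. Hartwig and D.~Rosso, \emph{Classification of twisted generalized Weyl algebras over polynomial rings}, J. Algebra, 546 (2020).

\bibitem{IsmLetVal1989}
M.~E.~H. Ismail, J.~Letessier, and G.~Valent, \emph{Quadratic birth and death processes and associated continuous dual Hahn polynomials}, SIAM J. Math. Anal., 20 (1989), pp.~727--737.

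\bibitem{Jac1990}
L.~Jacobsen, \emph{On the Bauer--Muir transformation for continued fractions and its applications}, J. Math. Anal. Appl., 152 (1990), pp.~496--514.

\bibitem{LeiEtAl2026}
E.~Leibtag, H.~Barkan, R.~Kalisch, S.~Weinbaum, M.~Shalyt, and I.~Kaminer, \emph{New directions in irrationality}, arXiv:2610.27799.

\end{thebibliography}

\end{document}
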